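\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GeV}{\mathrm{GeV}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large\boldmath Decay spectra of $B\to X_c\ell\nu$ at third order\\[2mm]
from moments without cuts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
The complete $O(\alpha_s^3)$ corrections to inclusive semileptonic $b\to c$ decays
are known only for moments over the whole phase space, whereas most measurements
apply cuts. We show that each order of the differential rate in
$\delta=1-m_c/m_b$ depends on finitely many constants, and that in the first
orders the known moments fix them. This determines, at third order in $\alpha_s$,
five terms of the $\delta$-expansion of the charged-lepton energy spectrum, five
terms of the double differential rate in $q^2$ and $M_X^2$, and three terms of the
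triple differential rate. The results are linear in the published moments and allow
for arbitrary cuts. We also estimate the third-order coefficients numerically for
$E_\ell>1$~GeV and for $q^2>3$~GeV$^2$, and test the estimates against known results.

\section{Introduction}

The inclusive value of $|V_{cb}|$ comes from fits of the heavy quark expansion to the
width of $B\to X_c\ell\bar\nu_\ell$ and to moments of its kinematic
distributions~\cite{fits}. The moments are those of the charged-lepton energy $E_\ell$,
the leptonic invariant mass $q^2$ and the hadronic invariant mass $M_X^2$. Almost all of
them are measured above a threshold in $E_\ell$ or $q^2$, so the fits need
perturbative corrections to the spectra.

For the decay of a free bottom quark into a massive charm quark, the triple differential
rate is known at $O(\alpha_s)$, together with the terms
$\alpha_s^n\beta_0^{n-1}$~\cite{Trott,Aquila}. At $O(\alpha_s^2)$ there are numerical
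results with a cut on $E_\ell$~\cite{Melnikov,Gambino} and an analytic $q^2$
spectrum~\cite{FH}. At $O(\alpha_s^3)$, Fael, Sch\"onwald and Steinhauser computed the
width~\cite{FSS20} and the moments without cuts~\cite{FSS22}, using the expansion in
$\delta=1-m_c/m_b$ of Ref.~\cite{Dowling}. They left moments with cuts to a future
differential calculation. Such a calculation now exists for a massless final-state
quark~\cite{Chen}. We are not aware of one for $b\to c$.

In this paper we show that the moments of Ref.~\cite{FSS22} already determine
the following quantities at $O(\alpha_s^3)$, for all colour factors:
\begin{enumerate}
\item the $E_\ell$ spectrum through relative order $\delta^4$, given in closed form in
  Eq.~\eqref{eq:main};
\item the double differential rate in $q^2$ and $M_X^2$ through relative order $\delta^4$;
\item the triple differential rate through relative order $\delta^2$.
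\end{enumerate}
No model for the shape of the spectra enters these statements.

Our starting point is the observation of Refs.~\cite{FSS20,FSS22} that the QCD loop
integrals depend on the lepton momenta only through powers of one variable.
We also use known properties of the zero-recoil limit~\cite{SV,Luke,BSUV}.
Approximating a distribution from its moments with orthogonal polynomials is an old
technique~\cite{PS}; see Refs.~\cite{GH,MNP} for recent applications. The new point
here is that the inversion terminates at each order in $\delta$, and is therefore exact.

In Sec.~\ref{sec:details} we derive the general form of the structure functions.
The spectra are obtained in Sec.~\ref{sec:spectra}. Section~\ref{sec:num} contains
numerical estimates in the on-shell scheme and Sec.~\ref{sec:concl} our conclusions.
The Appendices list the required integrals and the numerical input.

\section{Details of the calculation}
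\label{sec:details}

\subsection{Definitions}

We consider $b(p)\to X_c(p_x)\,\ell\,\bar\nu_\ell$ with massless leptons and
$q=p-p_x$. The quark masses are on-shell masses. We set $m_b=1$ and
$\rho=m_c=1-\delta$. In the $b$ rest frame we write $E\equiv E_\ell$, $E_\nu=q_0-E$ and
\begin{equation}
  \lambda=q_0^2-q^2,\qquad \omega=\delta-q_0,\qquad
  t=p_x^2-\rho^2=2\rho\,\omega+\omega^2-\lambda .
  \label{eq:kin}
\end{equation}
With $\Gamma_0=G_F^2|V_{cb}|^2m_b^5/(192\pi^3)$, the rate is~\cite{MW}
\begin{equation}
  \frac{1}{\Gamma_0}\frac{d^3\Gamma}{dE\,dq_0\,dq^2}
  = q^2W_1+\Big(2EE_\nu-\frac{q^2}{2}\Big)W_2+q^2(E-E_\nu)W_3
  \label{eq:triple}
\end{equation}
for $0\le q^2\le4EE_\nu$. The structure functions depend on $t$, $\lambda$ and $\delta$.
At tree level $W_1=48(1-q_0)\,\delta(t)$, $W_2=96\,\delta(t)$ and $W_3=48\,\delta(t)$.
The moments without cuts are
\begin{equation}
  L_i=\frac{1}{\Gamma_0}\int E^i\,d\Gamma ,\qquad
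  Q_{i,j}=\frac{1}{\Gamma_0}\int (q^2)^i q_0^j\,d\Gamma .
\end{equation}
They start at $\delta^{5+i}$ and $\delta^{5+2i+j}$. Our input is the result of
Ref.~\cite{FSS22}: analytic expressions for $L_i$ with $i\le4$ and for $Q_{i,j}$ with
$i+j\le4$, with eight terms in $\delta$ at $O(\alpha_s^3)$ and more at lower orders.
The coefficients are polynomials in $\log\delta$.

By \emph{relative order} $k$ we mean the $k$th power of $\delta$ beyond the leading one,
with $E/\delta$, $q_0/\delta$ and $q^2/\delta^2$ held fixed. Logarithms are omitted in
order symbols, and $(x)_n=\Gamma(x+n)/\Gamma(x)$.

\subsection{Asymptotic expansion}

The distributions
\begin{equation}
  \Phi_\nu(t)=\frac{\theta(t)\,t^{\nu-1}}{\Gamma(\nu)}
\end{equation}
are entire in $\nu$. They satisfy $\Phi_0=\delta(t)$, $\Phi_\nu'=\Phi_{\nu-1}$ and
$t\,\Phi_\nu=\nu\,\Phi_{\nu+1}$. To keep track of logarithms we use polynomials $c(\cL)$ in
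an auxiliary variable and the operator
\begin{equation}
  \eta=\frac{\partial}{\partial\cL}.
\end{equation}
A function $f(\eta)$ that is analytic at $\eta=0$ acts on $c$ through its Taylor series,
which terminates. For example, $x^\eta c(\cL)=c(\cL+\log x)$. Any identity between analytic
functions of $\eta$ thus holds for the operator, and $f(\eta)$ is invertible if $f(0)\ne0$.

We now show that the $\delta$-expansion of the structure functions has the form
\begin{equation}
  W_i=\sum_{a,b,m\ge0}\lambda^a\,\delta^b\,\Phi_{m+\eta}(t)\,
  c^{\,i}_{abm}(\cL)\Big|_{\cL=0},
  \label{eq:W}
\end{equation}
where $c^{\,i}_{abm}$ has degree at most $n$ at order $\alpha_s^n$. The terms with $m=0$
contain $\delta(t)$ and plus distributions, and those with $m\ge1$ are powers of $t$ times
logarithms. A term contributes to the rate at relative order $k=2a+b+m$ for $W_{1,2}$,
and one order higher for $W_3$.

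We apply the method of regions~\cite{BS} to the forward scattering amplitude in
$4-2\epsilon$ dimensions. As established in Refs.~\cite{Dowling,FSS20,FSS22}, each loop
momentum is either hard, of order 1, or ultra-soft, of order $\delta$. We route $p_x$ along
the charm line. The denominators on the charm and bottom lines are then
\begin{equation}
  t-2(p-q)\cdot k+k^2,\qquad -2p\cdot k+k^2 .
\end{equation}
We expand with $t$ treated as an independent quantity of order $\delta$. All factors of
$q^\mu$ and $\delta$ then come out of the loop integrals, and hard integrals are
polynomial in $t$. Rescaling the ultra-soft momenta by $t$ shows that a region with $l$
ultra-soft loops gives monomials in $q^\mu$ and $\delta$ times $(-t-i0)^{m-1-2l\epsilon}$,
with integer $m$. The imaginary part is proportional to $\Phi_{m-2l\epsilon}(t)$.

The integer $m-1$ is the degree of homogeneity in $t$ and the ultra-soft momenta at fixed
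$q$ and $\delta$. Expanding in $q\cdot k$ does not change it, since each power of
$q\cdot k$ comes with one more denominator $t-2p\cdot k$. The hard subgraphs act as local
vertices of heavy quark effective theory. The only gauge-invariant vertex of lower
dimension than the leading Lagrangian is a residual mass term, and it vanishes for on-shell
masses. Hence no term is more singular than the tree-level pole $1/t$, that is, $m\ge0$.
By Lorentz covariance the monomials in $q^\mu$ leave polynomials in $q_0$ and $\lambda$ in
the $W_i$. Here $q_0=1-\sqrt{\rho^2+t+\lambda}$ is a power series in $\delta$, $t$ and $\lambda$.

It remains to take $\epsilon\to0$. At order $\alpha_s^n$, the coefficient of
$\lambda^a\delta^b$ with given $m$ is $\sum_{l=0}^nC_l(\epsilon)\Phi_{m-2l\epsilon}(t)$. It is
finite after renormalization, because the $W_i$ are finite and terms with different
$(a,b,m)$ cannot cancel each other. The Laplace transform of $\Phi_\nu$ is $\sigma^{-\nu}$,
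so that of the sum is
\begin{equation}
  \sigma^{-m}\sum_{l=0}^nC_l(\epsilon)\,e^{-2l\epsilon\cL},\qquad \cL=-\log\sigma .
\end{equation}
This expression is annihilated by $\prod_{l=0}^n(\eta+2l\epsilon)$. Its limit is therefore
$\sigma^{-m}c(\cL)$ with $\eta^{n+1}c=0$. Transforming back gives Eq.~\eqref{eq:W}.

\subsection{Zero recoil}
\label{sec:zero}

At $\lambda=0$ the two heavy quarks have the same velocity. Ultra-soft gluons then decouple
from the leading Lagrangian and currents~\cite{SV,Luke,BSUV}. The terms with $m=0$ are
thus pure $\delta(t)$ terms, given by the elastic form factors:
\begin{equation}
  W_1\big|_{\lambda=0}=48\rho\,\eta_A^2\,\delta(t)+\dots,\qquad
  W_3\big|_{\lambda=0}=48\,\kappa\,\delta(t)+\dots .
  \label{eq:elastic}
\end{equation}
Here $\eta_A$ is the axial matching coefficient at zero recoil. The constant $\kappa$ is the
product of the coefficients of $\gamma^\mu$ and $\gamma^\mu\gamma_5$ in the elastic vertex,
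since no other Dirac structure produces a Levi-Civita tensor in the spin trace.

We need two further properties. First, $W_1$ at $\lambda=0$ is a diagonal element of the
hadronic tensor at zero recoil. An inelastic contribution to it needs a power-suppressed
operator both in the amplitude and in its conjugate~\cite{BSUV}. It therefore has $m\ge2$, so
\begin{equation}
  c^{\,1}_{0b1}=0\qquad\text{for all } b.
  \label{eq:luke}
\end{equation}
Second, hermiticity and time reversal make both factors of $\kappa$ symmetric under
$m_b\leftrightarrow m_c$, if $\alpha_s$ is defined with five flavours (compare
Ref.~\cite{Dowling}). Since $\kappa$ is dimensionless and scale independent,
\begin{equation}
  \kappa=\kappa_0\big(\alpha_s(\sqrt{m_bm_c})\big)+O(\delta^2).
  \label{eq:kappa}
\end{equation}

\section{Spectra at third order}
\label{sec:spectra}

The derivations in this section hold at every order in $\alpha_s$. Inserting the moments of
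Ref.~\cite{FSS22} gives the results through $O(\alpha_s^3)$.

\subsection{Charged-lepton energy spectrum}

Let $E_m=(1-\rho^2)/2$ be the endpoint and $s=E_m-E$. We substitute $q^2=4EE_\nu y$ in
Eq.~\eqref{eq:triple} and obtain
\begin{equation}
  \frac{1}{\Gamma_0}\frac{d\Gamma}{dE}=16E^2\int_0^1\!dy\int_0^\infty\! dE_\nu\,E_\nu^2
  \Big[yW_1+\frac{1-y}{2}W_2+y(E-E_\nu)W_3\Big],
\end{equation}
with $t=2s-2E_\nu(1-2Ey)$ and $\lambda=(E+E_\nu)^2-4EE_\nu y$. After inserting
Eq.~\eqref{eq:W}, every integral over $E_\nu$ is of the type
\begin{equation}
  \int_0^\infty dE_\nu\,E_\nu^{\,r}\,\Phi_{m+\eta}(t)
  =\frac{r!}{[2(1-2Ey)]^{r+1}}\,\Phi_{m+r+1+\eta}(2s),\qquad r\ge2 .
\end{equation}
We expand in $E$ and integrate over $y$. The spectrum becomes $E^2s^{2+\eta}$ times a power
series in $E$, $s$ and $\delta$. Now set $E=zE_m$ and $s=(1-z)E_m$, and use
$\delta=1-\sqrt{1-2E_m}$. Each power of $z$ is accompanied by a power of $E_m$, so
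\begin{equation}
  \frac{1}{\Gamma_0}\frac{d\Gamma}{dz}=z^2(1-z)^{2+\eta}\sum_{k\ge0}E_m^{5+k}\,P_k(z;\cL),
  \qquad \cL=\log E_m,
  \label{eq:Pk}
\end{equation}
where $P_k$ is a polynomial in $z$ of degree at most $k$.

The Jacobi polynomials
\begin{equation}
  J_r(z)=\sum_{i=0}^rJ_{ri}\,z^i,\qquad
  J_{ri}=(-1)^i\binom{r}{i}\frac{(r+5+\eta)_i}{(3)_i},
\end{equation}
are orthogonal on $[0,1]$ with weight $z^2(1-z)^{2+\eta}$. Their squared norms $h_r$ are
given by
\begin{equation}
  \frac{1}{h_r}=\frac14\,(r+1)(r+2)(r+3+\eta)(r+4+\eta)(2r+5+\eta).
\end{equation}
Integrating Eq.~\eqref{eq:Pk} against $J_r$ gives a combination of moments without cuts,
\begin{equation}
  G_r\equiv\sum_{i=0}^rJ_{ri}\,\frac{L_i}{E_m^i}
  =\sum_{k\ge r}E_m^{5+k}\int_0^1dz\,z^2(1-z)^{2+\eta}J_r\,P_k=O(\delta^{5+r}).
  \label{eq:Gr}
\end{equation}
The terms with $k<r$ drop out by orthogonality. Each $P_k$ equals its finite expansion in
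$J_0,\dots,J_k$. The spectrum is therefore the sum over $r$ of
$z^2(1-z)^{2+\eta}J_rG_r/h_r$, and the $r$th term is of order $\delta^{5+r}$. With the five
known moments we arrive at
\begin{equation}
  \boxed{\;\frac{1}{\Gamma_0}\frac{d\Gamma}{dz}=z^2(1-z)^{2+\eta}\sum_{r=0}^{4}
  \frac{J_r(z)}{h_r}\sum_{i=0}^rJ_{ri}\,\frac{L_i}{E_m^i}+O(\delta^{10}).\;}
  \label{eq:main}
\end{equation}
Since $\log E_m=\log\delta+\log(1-\delta/2)$, the operator $\eta$ simply differentiates the
published $L_i$ with respect to the explicit $\log\delta$, with the powers of $\delta$ held
fixed. The factor $(1-z)^\eta$ then generates all endpoint logarithms. The moments with a cut
$E_\ell>z_cE_m$ are
\begin{equation}
  L_n(z_c)=E_m^n\sum_{r=0}^4\frac{1}{h_r}\sum_{i=0}^rJ_{ri}\,I_{n+i+2}(z_c)\,G_r
  +O(\delta^{10+n}),
  \label{eq:cut}
\end{equation}
with the elementary functions $I_p$ of Eq.~\eqref{eq:Ip}.

As a check of the normalization, the tree-level moments are
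$L_0=\frac{64}{5}E_m^5(1+E_m+\dots)$ and $L_1=\frac{32}{5}E_m^6(1+\frac97E_m+\dots)$.
Equation~\eqref{eq:main} gives $384E_m^5z^2(1-z)^2[1+(4z-1)E_m+\dots]$, which is the
expansion of the Born spectrum.

Equation~\eqref{eq:main} reproduces $L_0,\dots,L_4$ identically, so the higher terms in
$\delta$ computed in Ref.~\cite{FSS22} need not be dropped. All that is missing are the
components with $r\ge5$. The three further moments $L_5$, $L_6$ and $L_7$, at the same
expansion depth, would give all eight terms of the third-order spectrum.

One may also factor out a positive function $w$ that is a power series in $E$ and $s$ with a
non-zero constant term. Division by $w$ preserves the form of Eq.~\eqref{eq:Pk}. Thus
$z^2(1-z)^{2+\eta}w$ times a polynomial of degree $K$, matched to $L_0,\dots,L_K$, is exact
through relative order $K$.

\subsection{\boldmath $q^2$ and hadronic invariant mass spectra}
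\label{sec:double}

Integrating Eq.~\eqref{eq:triple} over $E$ gives
\begin{equation}
  \frac{1}{\Gamma_0}\frac{d^2\Gamma}{dq_0\,dq^2}=\sqrt\lambda\,F,\qquad
  F=q^2W_1+\frac{\lambda}{3}W_2 .
\end{equation}
Since $M_X^2=M_B^2-2M_Bq_0+q^2$, this is also the distribution in $q^2$ and $M_X^2$.
The function $F$ is unchanged by
\begin{equation}
  W_1\to W_1+\frac{\lambda}{3}X,\qquad W_2\to W_2-q^2X,
  \label{eq:X}
\end{equation}
for any $X$ of the form~\eqref{eq:W}. These are the only such changes. Indeed, $F=0$ implies
$W_1=0$ at $\lambda=0$, so $W_1=\lambda X/3$ and then $W_2=-q^2X$.

We now show that the fifteen moments $Q_{i,j}$ determine $F$ through relative order four.
It is convenient to use the combinations
\begin{equation}
  \Omega_{N,j}=\frac{1}{\Gamma_0}\int(q^2)^N\omega^j\,d\Gamma
  =\sum_{i=0}^j\binom{j}{i}(-1)^i\delta^{j-i}Q_{N,i},
\end{equation}
which are known for $N+j\le4$. From Eq.~\eqref{eq:kin} we have
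\begin{equation}
  \Phi_\nu(t)=\sum_{r\ge0}\frac{(-\lambda)^r}{r!}\,(2\rho+\omega)^{\nu-r-1}\,\Phi_{\nu-r}(\omega).
  \label{eq:tomega}
\end{equation}
The leading term is $2^{\nu-1}\Phi_\nu(\omega)$. After expansion, the $W_i$ are sums of terms
$\lambda^a\delta^b\Phi_{m+\eta}(\omega)$ with $m\ge-a$. By Appendix~\ref{app:int}, such a term
contributes to $\Omega_{N,j}$ the amount
\begin{equation}
  \delta^{5+2N+j+k}\,4^NN!\,(N+2)!\,
  \frac{(N+3)_a\,(m+\eta)_j}{\Gamma(2N+j+2a+m+6+\eta)}\,\big[(N+1)A_{am}+B_{am}\big].
  \label{eq:Omega}
\end{equation}
Here $k=2a+b+m$ and $\cL=\log\delta$. Up to non-zero constants, $A_{am}$ and $B_{am}$ are the
coefficients of the term in $W_1$ and $W_2$.

We determine the coefficients in Eq.~\eqref{eq:W} for $k=0,\dots,4$ in turn, and for each $k$
from the highest power of $\cL$ downwards. At each step we subtract from the known moments the
full contribution of the terms already found. The new coefficients then enter through the
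leading term of Eq.~\eqref{eq:tomega} and with $\eta=0$. They obey a linear system of the
form~\eqref{eq:Omega} with
\begin{equation}
  m\ge0,\qquad 2a+m\le4,\qquad A_{01}=0,
\end{equation}
where the last condition is Eq.~\eqref{eq:luke}. It suffices to show that every solution of
the homogeneous system has $F=0$. Any two solutions then differ by a
transformation~\eqref{eq:X}, and the choice between them does not affect $F$ at later steps.

For $j\ge1$ only the terms with $m\ge1$ contribute, because $(0)_j=0$. Using
$(m)_j=j!\,(j+1)_{m-1}/(m-1)!$, their sum is proportional to
$4^NN!\,(N+2)!\,j!\,R(N,j)/\Gamma(2N+j+10)$, with the polynomial
\begin{equation}
  R(N,j)=\sum_{a\ge0,\,m\ge1}\big[(N+1)A_{am}+B_{am}\big](N+3)_a\,
  \frac{(j+1)_{m-1}}{(m-1)!}\,(2N+j+2a+m+6)_{4-2a-m}.
\end{equation}
This polynomial has two properties.
\begin{enumerate}
\item[(i)] Its total degree is at most four, and the part of degree four is
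  \[N\sum_{m=1}^4A_{0m}\,\frac{j^{m-1}(2N+j)^{4-m}}{(m-1)!}.\]
  There is no $j^4$ term, and there is no $N^4$ term because $A_{01}=0$.
\item[(ii)] At $N=-3$ only the terms with $a=0$ survive. Each is proportional to
  $(j+1)_{m-1}(j+m)_{4-m}=(j+1)_3$. Hence $R(-3,j)$ is a multiple of $(j+1)_3$.
\end{enumerate}
We expand $R$ in the basis $\binom{N}{r}\binom{j-1}{r'}$. The homogeneous system states that
$R$ vanishes at the ten points with $j\ge1$ and $N+j\le4$. By Newton's interpolation formula,
all terms with $r+r'\le3$ are absent. Together with (i) this leaves
\begin{equation}
  R(N,j)=\sum_{r=1}^3d_r\binom{N}{r}\binom{j-1}{4-r}.
\end{equation}
This vanishes at $j=1$, so (ii) implies $R(-3,j)=0$ for all $j$. Since $\binom{-3}{r}\ne0$,
all $d_r$ vanish and $R\equiv0$. The part of $F$ with $m\ge1$ then has vanishing moments for
all $N$ and $j$ on a bounded region, so it is zero.

The remaining part of $F$ is $\delta(\omega)$ times a polynomial in $q^2$ of degree at most
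three. The five equations with $j=0$ make this polynomial orthogonal to itself with the
positive weight $\sqrt{\delta^2-q^2}$. It therefore vanishes too, which completes the proof.
All moments with cuts on $q^2$ or $M_X^2$ are thus fixed through relative order $\delta^4$.

Through relative order three the $q^2$ spectrum has a simple closed form. Set $j=0$ in
Eq.~\eqref{eq:Omega} and bring all terms with $k\le3$ to the denominator $\Gamma(2N+9+\eta)$.
The numerator has degree $4-a-m\le4$ in $N$. Hence
\begin{equation}
  \frac{\Gamma(2N+9+\eta)}{(4\delta^2)^N\,N!\,(N+2)!}\,Q_{N,0}=\Pi(N)+O(\delta^9),
  \label{eq:Pi}
\end{equation}
where $\Pi$ is the quartic polynomial that interpolates the left-hand side at $N=0,\dots,4$.
With $x=q^2/\delta^2$, inverting the Mellin transform (Appendix~\ref{app:int}) gives
\begin{equation}
  \frac{1}{\Gamma_0}\frac{d\Gamma}{dx}=\frac{1}{24}\,\Pi\Big(-\frac{d}{dx}\,x\Big)
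  \int_{\sqrt x}^1dy\,(y^2-x)^{3/2}\,\Phi_{3+\eta}(1-y)+O(\delta^9).
  \label{eq:q2}
\end{equation}

The $N^4$ term of $\Pi$ comes only from the terms of $W_1$ with $a+m=0$. These arise by
applying Eq.~\eqref{eq:tomega} to Eq.~\eqref{eq:elastic}, and they sum to
$3072\,\delta^5\eta_A^2(1+\delta/\rho)^{-3/2}$. As a by-product we therefore find
\begin{equation}
  \eta_A^2=\frac{1}{73728\,\rho^{3/2}\delta^5}\sum_{N=0}^4(-1)^N\binom4N\Pi(N)+O(\delta^4).
\end{equation}
This extends the three-loop equal-mass result of Ref.~\cite{AC} to unequal masses.

\subsection{Triple differential rate}

Through relative order two, Sec.~\ref{sec:double} fixes $W_1$ and $W_2$ up to a
transformation~\eqref{eq:X} with $X=\Phi_\eta(t)\,X_0(\cL)$. To the same accuracy in the rate,
Sec.~\ref{sec:zero} gives
\begin{equation}
  W_3=48\,\kappa\,\delta(t)+\Phi_{1+\eta}(t)\,Y_0(\cL).
\end{equation}
By Eq.~\eqref{eq:kappa}, the unknowns are $\kappa_0$, $Y_0$ and $X_0$.

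We write $E=(q_0+\sqrt\lambda\cos\vartheta)/2$ and integrate Eq.~\eqref{eq:triple} over
$\cos\vartheta$ with weights $E$ and $E^2$. This gives
\begin{equation}
  L_1-\frac12Q_{0,1}=\frac16\int dq_0\,dq^2\,q^2\lambda^{3/2}\,W_3,\qquad
  \Delta L_2=\frac{1}{90}\int dq_0\,dq^2\,q^2\lambda^{5/2}\,X,
\end{equation}
where $\Delta L_2$ is the change of $L_2$ under Eq.~\eqref{eq:X}. At order $\delta^7$ the first
relation reads $L_1-Q_{0,1}/2=\frac{16}{35}\kappa_0\delta^7$, which fixes $\kappa_0$. At order
$\delta^8$ it contains $Y_0$, multiplied by a non-zero constant times $2^\eta/\Gamma(9+\eta)$.
This operator is invertible, so $Y_0$ is fixed. Finally, the $\delta^9$ term of $L_2$ contains
$X_0$, multiplied by a non-zero constant times $2^\eta/\Gamma(10+\eta)$, and fixes it.

The triple differential rate is thus determined through relative order $\delta^2$. In
particular this covers the $M_X^2$ moments with a cut on $E_\ell$.

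\section{Numerical results in the on-shell scheme}
\label{sec:num}

The formulae above take as input the analytic coefficients distributed with
Ref.~\cite{FSS22}. We have not evaluated them with those files. Here we use only the numbers
printed in that paper, in which the logarithms are not separated. We therefore set $\eta=0$,
which means that the logarithmic terms are approximated by smooth functions. The results of
this section are estimates, and we assess their accuracy by comparing with known terms.

We use $m_b=4.6$~GeV, $m_c=1.15$~GeV and $a_s=\alpha_s^{(5)}(m_b)/\pi$. As in
Ref.~\cite{FSS22}, $\hat\ell_1$ and $\hat q_1$ are the mean values of $E_\ell$ and $q^2$, and
$\hat\ell_n$ and $\hat q_n$ with $n\ge2$ are the centralized moments, all in units of $m_b$.
We denote by $R^*$ the fraction of the rate with $E_\ell>1$~GeV.

We write each normalized spectrum as $w_0\,(1+\sum_na_s^ng_n)$, where $w_0$ is the normalized
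Born spectrum and $\int w_0\,g_n=0$.
\begin{itemize}
\item For $q^2$ we take $g_n$ to be a quartic polynomial, matched to $\hat q_1,\dots,\hat q_4$
  without cuts.
\item For $E_\ell$ we take $g_n$ to be a cubic polynomial divided by $(1-2E)^2$, matched to
  $\hat\ell_1,\hat\ell_2,\hat\ell_3$ without cuts. We do not use $\hat\ell_4$, whose
  third-order coefficient is $-76(481)$ in Ref.~\cite{FSS22}.
\end{itemize}
We chose the denominator in the second case because a plain cubic misses the $O(\alpha_s)$
coefficient of $\hat\ell_1$ with a cut by about 25\%. The $O(\alpha_s)$ comparison for $E_\ell$
is thus not an independent test. All integrals are elementary, and the resulting linear
relations are listed in Appendix~\ref{app:num}.

\begin{table}[t]
\centering
\small
\begin{tabular}{llcccc}
 & & $a_s$ & $a_s^2\beta_0$ & $a_s^2$ & $a_s^3\beta_0^2$\\ \hline
$R^*$ & estimate & $0.0106$ & $-0.042$ & $-0.28$ & $-0.129$\\
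 & Refs.~\cite{Aquila,Gambino} & $0.0106$ & $-0.047$ & $-0.43(3)$ & $-0.127$\\
$\hat\ell_1$, $E_\ell>1$ GeV & estimate & $-0.0251$ & $-0.082$ & $-0.58$ & $-0.178$\\
 & Refs.~\cite{Aquila,Gambino} & $-0.0250$ & $-0.079$ & $-0.53(3)$ & $-0.180$\\
$\hat\ell_2$, $E_\ell>1$ GeV & estimate & $-0.220$ & $-0.413$ & $-3.43$ & $-1.03$\\
 & Refs.~\cite{Aquila,Gambino} & $-0.221$ & $-0.417$ & $-3.3(1.4)$ & $-1.01$\\
$\hat\ell_4$, no cut & estimate & $-0.246$ & & $-3.47$ & \\
 & Ref.~\cite{FSS22} & $-0.246$ & & $-3.53(3)$ & \\ \hline
$\hat q_1$, $q^2>3$ GeV$^2$ & estimate & $0.0686$ & & $0.334$ & \\
 & Ref.~\cite{FH} & $0.0689$ & & $0.343$ & \\
$\hat q_2$, $q^2>3$ GeV$^2$ & estimate & $0.144$ & & $1.231$ & \\
 & Ref.~\cite{FH} & $0.143$ & & $1.209$ & \\
$\hat q_3$, $q^2>3$ GeV$^2$ & estimate & $-0.214$ & & $0.617$ & \\
 & Ref.~\cite{FH} & $-0.217$ & & $0.545$ & \\
$\hat q_4$, $q^2>3$ GeV$^2$ & estimate & $0.163$ & & $1.836$ & \\
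 & Ref.~\cite{FH} & $0.163$ & & $1.849$ & \\ \hline
\end{tabular}
\caption{Perturbative coefficients relative to the Born value. Each estimate uses only moments
without cuts. The reference values for the $E_\ell$ cut are derived from Table~2 of
Ref.~\cite{Gambino} (column $a_s^2$, with $\alpha_s=0.22$) and from Tables~1 and~2 of
Ref.~\cite{Aquila} (other columns).}
\label{tab:test}
\end{table}

Table~\ref{tab:test} compares the estimates with direct calculations. The $O(\alpha_s)$
coefficients agree within 1.5\% and the $\alpha_s^3\beta_0^2$ coefficients within about 2\%.
At $O(\alpha_s^2)$ the $q^2$ moments agree within 3\%, except for $\hat q_3$, which differs by
13\%. The largest deviation is in $R^*$ at $O(\alpha_s^2)$. The reference value there rests on
a fit to Monte Carlo data, and we cannot tell whether that fit or our ansatz is responsible.
We include the full difference in the uncertainty.

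At third order we obtain, for $E_\ell>1$~GeV,
\begin{align}
  R^*&=0.8148\,\big[1+\dots-(8.3\pm0.5\pm3.2)\,a_s^3\big],\notag\\
  \hat\ell_1&=0.3407\,\big[1+\dots-(12.0\pm0.4\pm1.1)\,a_s^3\big],\notag\\
  \hat\ell_2&=0.004084\,\big[1+\dots-(68\pm7\pm3)\,a_s^3\big],
\end{align}
and for $q^2>3$~GeV$^2$,
\begin{align}
  \hat q_1&=0.30225\,\big[1+\dots-(1.05\pm0.21\pm0.18)\,a_s^3\big],\notag\\
  \hat q_2&=0.01151\,\big[1+\dots+(10.2\pm0.5\pm0.5)\,a_s^3\big],\notag\\
  \hat q_3&=5.101\times10^{-4}\,\big[1+\dots+(45\pm4\pm2)\,a_s^3\big],\notag\\
  \hat q_4&=2.857\times10^{-4}\,\big[1+\dots+(22.4\pm1.1\pm0.3)\,a_s^3\big].
\end{align}
The dots stand for the known lower orders. The first uncertainty is that of the input moments,
added in quadrature. The second is the $O(\alpha_s^2)$ deviation in Table~\ref{tab:test}
multiplied by 22, which is about the ratio of the third- to the second-order coefficient of
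$\hat\ell_1$ without cuts. It is not a rigorous bound.

The same procedure gives $-62\pm5\pm2$ for the third-order coefficient of $\hat\ell_4$ without
cuts, which Ref.~\cite{FSS22} could not determine. For $\alpha_s=0.22$, the third-order terms
with cuts amount to $-0.4\%$ for $\hat\ell_1$ and about $-2\%$ for $\hat\ell_2$. For the $q^2$
moments they are at most about $1.5\%$.

\section{Conclusions}
\label{sec:concl}

At each order in $\alpha_s$ and in $\delta=1-m_c/m_b$, the spectra of $b\to c\ell\bar\nu_\ell$
lie in a known space of finite dimension. We have used this to express the $O(\alpha_s^3)$
spectra, and hence the moments with cuts, through the published moments without cuts. The
result is exact through relative order $\delta^4$ for the $E_\ell$ spectrum and for the rate in
$q^2$ and $M_X^2$, and through $\delta^2$ for the triple differential rate. The derivation
relies on the same expansion by regions as the calculation of the moments.

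Ref.~\cite{FSS22} has eight terms in $\delta$ without cuts, while we obtain five with cuts, and
only three for the $M_X^2$ moments with a cut on $E_\ell$. For the $E_\ell$ spectrum, three more
moments of the same kind would close this gap. Our numerical values at the physical masses are
estimates in the on-shell scheme. Use in a fit of $|V_{cb}|$ requires evaluating
Eqs.~\eqref{eq:cut} and~\eqref{eq:q2} with the analytic moments and converting to a
short-distance mass scheme. Neither step needs a new loop integral.

\appendix

\section{Phase-space integrals}
\label{app:int}

The functions in Eq.~\eqref{eq:cut} are
\begin{equation}
  I_p(z_c)=\int_{z_c}^1dz\,z^p(1-z)^{2+\eta}
  =\sum_{i=0}^p(-1)^i\binom{p}{i}\frac{(1-z_c)^{3+i+\eta}}{3+i+\eta}.
  \label{eq:Ip}
\end{equation}
Equation~\eqref{eq:Omega} follows from $\omega^j\Phi_\nu(\omega)=(\nu)_j\Phi_{\nu+j}(\omega)$ and
\begin{align}
  \int_0^{q_0^2}dq^2\,(q^2)^n\lambda^{\gamma}
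  &=\frac{n!\,\Gamma(\gamma+1)}{\Gamma(n+\gamma+2)}\,q_0^{2n+2\gamma+2},\\
  \int_0^\infty dq_0\,q_0^{\,p}\,\Phi_\nu(\delta-q_0)
  &=\frac{\Gamma(p+1)}{\Gamma(p+1+\nu)}\,\delta^{p+\nu}.
\end{align}
We take $(n,\gamma)=(N+1,a+\frac12)$ for $W_1$ and $(N,a+\frac32)$ for $W_2$. In both cases
$p=2N+2a+5$, and the duplication formula gives
\begin{equation}
  \frac{\Gamma(2N+2a+6)}{\Gamma(N+a+\frac72)}=\frac{2^{2N+2a+5}}{\sqrt\pi}\,(N+2)!\,(N+3)_a .
\end{equation}
If the term $\lambda^a\delta^b\Phi_{m+\eta}(\omega)$ has coefficient $\tilde c^{\,i}$ in $W_i$, then
\begin{equation}
  A_{am}=\frac{2^{2a+5}\,\Gamma(a+\frac32)}{\sqrt\pi}\,\tilde c^{\,1},\qquad
  B_{am}=\frac{2^{2a+5}\,\Gamma(a+\frac52)}{3\sqrt\pi}\,\tilde c^{\,2}.
\end{equation}
At tree level $A_{00}=B_{00}=384$, which gives the known value $Q_{0,0}=\frac{64}{5}\delta^5$.

The same formulae show that the integral $H(x)$ in Eq.~\eqref{eq:q2} satisfies
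\begin{equation}
  \int_0^1dx\,x^NH(x)=\frac{24\cdot4^NN!\,(N+2)!}{\Gamma(2N+9+\eta)} .
\end{equation}
The operator $-\frac{d}{dx}x$ multiplies the $N$th moment by $N$. It can be applied four times
without boundary terms, since $H\sim(1-x)^{9/2+\eta}$ for $x\to1$. Comparing with
Eq.~\eqref{eq:Pi} gives Eq.~\eqref{eq:q2}.

\section{Input for the numerical estimates}
\label{app:num}

With $u=1-2E$, the Born spectra are
\begin{align}
  w_0(E)&\propto(1-u)^2(u-\rho^2)^2\big[u(1+2u)+\rho^2(2+u)\big]/u^3,\notag\\
  w_0(q^2)&\propto\sqrt{(\delta^2-q^2)\big((1+\rho)^2-q^2\big)}\,
  \big[(1-\rho^2)^2+(1+\rho^2)q^2-2(q^2)^2\big].
\end{align}
The coefficients without cuts, relative to the Born values, are:
\begin{center}
\small
\begin{tabular}{l|ccc|cccc}
 & $\hat\ell_1$ & $\hat\ell_2$ & $\hat\ell_3$ & $\hat q_1$ & $\hat q_2$ & $\hat q_3$ & $\hat q_4$\\ \hline
$a_s$ & $-0.01691$ & $-0.1649$ & $-0.0058$ & $0.1276$ & $0.1382$ & $-0.2271$ & $0.1677$\\
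$a_s^2$ & $-0.6637$ & $-2.0568$ & $-1.4848$ & $0.4460$ & $0.9197$ & $1.097$ & $1.591$\\
$a_s^3$ & $-15.01(15)$ & $-35.4(2.9)$ & $-25(17)$ & $-5.34(30)$ & $3.52(33)$ & $53.37(59)$ & $15.24(35)$\\
$a_s^2\beta_0$ & $-0.0935$ & $-0.2655$ & $-0.336$ & & & & \\
$a_s^3\beta_0^2$ & $-0.2266$ & $-0.5081$ & $-0.332$ & & & &
\end{tabular}
\end{center}
The $\beta_0$ rows are derived from Table~1 of Ref.~\cite{Aquila}. The first two rows of the
$q^2$ moments are from Ref.~\cite{FH}, and all other entries are from Ref.~\cite{FSS22}.

The part of each estimate that is linear in the input of the same order is obtained by acting
on that input with
\begin{equation}
  \begin{pmatrix}
  0.9503&-0.1615&-0.0122\\
  0.5498&0.0952&0.0144\\
  2.6464&1.0757&-0.3581\\
  0.5309&1.4340&0.1055
  \end{pmatrix},\qquad
  \begin{pmatrix}
  0.2040&0.5599&0.0168&-0.1850\\
  1.4744&0.2881&0.3304&-0.0508\\
  1.2301&-10.1607&-0.0800&6.0527\\
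  1.9758&-2.1407&0.2913&1.6265
  \end{pmatrix}.
\end{equation}
The first matrix applies to the $E_\ell$ moments and the second to the $q^2$ moments. The rows
are ordered as in Table~\ref{tab:test}. Re-expanding the normalized and centralized moments
adds products of lower orders. At $O(\alpha_s^2)$ these are $(0.000,0.000,0.007,-0.008)$ and
$(0.004,0.027,-0.129,0.016)$. At $O(\alpha_s^3)$ they are $(-0.01,-0.02,0.39,-0.44)$ and
$(-0.01,0.24,-0.78,0.20)$.

\begin{thebibliography}{99}
\footnotesize
\bibitem{fits} G.~Finauri and P.~Gambino, arXiv:2310.20324;
  M.~Fael, I.~S.~Milutin, M.~Prim and K.~K.~Vos, arXiv:2609.28752.
\bibitem{Trott} M.~Trott, Phys.\ Rev.\ D {\bf 70} (2004) 073003 [hep-ph/0402120].
\bibitem{Aquila} V.~Aquila, P.~Gambino, G.~Ridolfi and N.~Uraltsev,
  Nucl.\ Phys.\ B {\bf 719} (2005) 77 [hep-ph/0503083].
\bibitem{Melnikov} K.~Melnikov, Phys.\ Lett.\ B {\bf 666} (2008) 336 [arXiv:0803.0951];
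  S.~Biswas and K.~Melnikov, JHEP {\bf 02} (2010) 089 [arXiv:0911.4142].
\bibitem{Gambino} P.~Gambino, JHEP {\bf 09} (2011) 055 [arXiv:1107.3100].
\bibitem{FH} M.~Fael and F.~Herren, JHEP {\bf 05} (2024) 287 [arXiv:2403.03976].
\bibitem{FSS20} M.~Fael, K.~Sch\"onwald and M.~Steinhauser,
  Phys.\ Rev.\ D {\bf 104} (2021) 016003 [arXiv:2011.13654].
\bibitem{FSS22} M.~Fael, K.~Sch\"onwald and M.~Steinhauser,
  JHEP {\bf 08} (2022) 039 [arXiv:2205.03410].
\bibitem{Dowling} M.~Dowling, J.~H.~Piclum and A.~Czarnecki,
  Phys.\ Rev.\ D {\bf 78} (2008) 074024 [arXiv:0810.0543].
\bibitem{Chen} L.~Chen, X.~Chen, X.~Guan and Y.-Q.~Ma, arXiv:2602.11537 and arXiv:2602.11879.
\bibitem{SV} M.~A.~Shifman and M.~B.~Voloshin, Sov.\ J.\ Nucl.\ Phys.\ {\bf 47} (1988) 511.
\bibitem{Luke} M.~E.~Luke, Phys.\ Lett.\ B {\bf 252} (1990) 447.
\bibitem{BSUV} I.~I.~Bigi, M.~A.~Shifman, N.~G.~Uraltsev and A.~I.~Vainshtein,
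  Phys.\ Rev.\ D {\bf 52} (1995) 196 [hep-ph/9405410].
\bibitem{PS} G.~Parisi and N.~Sourlas, Nucl.\ Phys.\ B {\bf 151} (1979) 421.
\bibitem{GH} P.~Gambino and S.~Hashimoto, Phys.\ Rev.\ Lett.\ {\bf 125} (2020) 032001.
\bibitem{MNP} K.~Melnikov, I.~Novikov and I.~Pedron, arXiv:2601.10420.
\bibitem{MW} A.~V.~Manohar and M.~B.~Wise, {\it Heavy Quark Physics},
  Cambridge University Press (2000).
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl.\ Phys.\ B {\bf 522} (1998) 321 [hep-ph/9711391].
\bibitem{AC} J.~P.~Archambault and A.~Czarnecki,
  Phys.\ Rev.\ D {\bf 70} (2004) 074016 [hep-ph/0408021].
\end{thebibliography}

\end{document}
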